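\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Fb}{\breve{F}}
\newcommand{\rg}{\mathrm{R}\Gamma}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\crr}{\mathrm{cr}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\proet}{\textup{pro\'et}}
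\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title[Compactly supported cohomology beyond the stable range]
{Compactly supported $p$-adic pro-\'etale cohomology beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the syntomic comparison theorem of Achinger--Gilles--Nizio{\l} from a stable range to all degrees, and from smooth to arbitrary partially proper rigid analytic varieties. The period morphism of weight $r$ is a quasi-isomorphism if and only if $r$ is at least the dimension, and for smaller $r$ we compute its defect. We obtain a fundamental diagram for every smooth Stein variety, with no assumption on the slopes of Frobenius. It has a new term, which vanishes exactly under the assumption that was previously needed. As an application, we compute the divisible torsion in Huber's compactly supported $p$-adic cohomology of algebraic varieties.
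\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Achinger, Gilles and Nizio{\l} \cite{AGN} compared the compactly supported $p$-adic pro-\'etale and syntomic cohomologies of a smooth partially proper variety in a stable range. For Stein varieties they deduced a fundamental diagram, provided that Frobenius has the smallest possible slope on Hyodo--Kato cohomology. Our aim is to remove the truncation and the smoothness assumption from the first result, and the condition on slopes from the second. Both statements acquire correction terms, which we determine.

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$. Put $C=\widehat{\overline K}$ and $\Fb=W(\overline k)[1/p]$.

\subsection{Definitions}
The compactly supported version of a cohomology theory $\Phi$ is
$$\Phi_c(X):=[\Phi(X)\to\colim_U\Phi(X\setminus U)],$$
where $U$ runs through the quasi-compact opens of $X$ and the brackets stand for the mapping fiber. Let $X$ be smooth and partially proper over $C$, and let $r\geq0$. By \cite[Th.~1.2]{AGN},
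\begin{equation}\label{syn}
\rg_{\syn,c}(X,\Q_p(r))\simeq\big[[\rg_{\hk,c}(X)\otimes_{\Fb}\B^+_{\st}]^{N=0,\varphi=p^r}\to\rg_{\dr,c}(X/\B^+_{\dr})/F^r\big],
\end{equation}
and the period morphism
$$\alpha_r:\rg_{\syn,c}(X,\Q_p(r))\to\rg_{\proet,c}(X,\Q_p(r))$$
is bijective on $H^n$ for $n\leq r$. These objects extend to singular $X$ by \'eh-descent (Section~\ref{singular}). In that case $H^b_c(X,\Omega^a)$ means \'eh-cohomology.

We write $D^n:=H^n_{\hk,c}(X)$. It is a union of finite dimensional $(\varphi,N)$-modules over $\Fb$. If $\dim X=d$, its slopes lie between $\max(0,n-d)$ and $\min(n,d)$ (Lemma~\ref{slopes}). For such a module $D$ and $r\in\Z$, we set
$$\W_r(D):=\Coker\big((D\otimes_{\Fb}\B_{\st})^{N=0,\varphi=p^r}\to D\otimes_{\Fb}(\B_{\dr}/\B^+_{\dr})\big).$$
For $D$ of finite dimension, this is the $H^1$ of a vector bundle on the Fargues--Fontaine curve. It vanishes if and only if all slopes of $D$ are $\leq r$.

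\subsection{Main results}
The first theorem describes the period morphism in all degrees and weights.

\begin{theorem}\label{main1}
Let $X$ be a nonempty partially proper rigid analytic variety of dimension $d$ over $C$, possibly singular, and let $r\geq0$.
\begin{enumerate}
\item {\rm(Optimal weight)} The map $\alpha_r$ is a quasi-isomorphism if and only if $r\geq d$. Moreover, $H^n_{\syn,c}(X,\Q_p(r))=0$ for $n>r+d$.
\item {\rm(Defect)} The map $\alpha_r$ has a natural factorization
$$\rg_{\syn,c}(X,\Q_p(r))\to\rg_{\FF,c}(X,r)\to\rg_{\proet,c}(X,\Q_p(r)).$$
For every $n$, the first arrow is injective on $H^n$, with cokernel $\W_r(D^{n-1})$. The cone of the second arrow has a finite filtration with graded pieces $F^s\rg_{\dr,c}(X)(r-s)$, $r<s\leq d$.
\item {\rm(Range)} Suppose that $H^b_c(X,\Omega^a)=0$ for $a>r$ and $b<q$. Then, for $n\leq r+q$, there is an exact sequence
\begin{equation}\label{range}
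0\to H^n_{\syn,c}(X,\Q_p(r))\xrightarrow{\alpha_r}H^n_{\proet,c}(X,\Q_p(r))\to\W_r(D^{n-1})\to0.
\end{equation}
In particular, $\alpha_r$ is bijective on $H^n$ for $n\leq r$, and also for $n=r+1$ if $X$ is smooth with no proper component.
\item {\rm(Stein varieties)} If $X$ is smooth and Stein of pure dimension $d$, one can take $q=d$. Then $\alpha_r$ is injective in all degrees. It is bijective in a degree $n\leq2d$ if and only if $n\leq r+d$ and all slopes of $D^{n-1}$ are $\leq r$.
\end{enumerate}
\end{theorem}

For any smooth $X$ defined over $K$, Theorem~\ref{overK} gives formulas for the kernel and the cokernel of $\alpha_r$ in each degree.

Now let $X$ be smooth and Stein of pure dimension $d$. Its compactly supported de Rham cohomology is computed by the complex $(M^\bullet,\dd)[-d]$, where $M^a:=H^d_c(X,\Omega^a)$. Let $M^a_{\cl}$ be the kernel of $\dd$ on $M^a$.

\begin{theorem}[Fundamental diagram]\label{main2}
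Let $X$ be a smooth Stein variety of pure dimension $d$ over $C$. Then $H^n_{\proet,c}(X,\Q_p)=0$ unless $n=d+j$ with $0\leq j\leq d$. For such $n$, put $W:=\W_{j-1}(D^{n-1})(1)$. There is a natural commutative diagram of solid $\Q_p$-modules
$$
\xymatrix@C=1mm@R=6mm{
 & W\ar[dr]^-{\iota} & & (D^n)^{\varphi=p^j}\ar[dr]^-{\iota_{\hk}} & \\
H^{n-1}_{\dr,c}(X)\ar[ur]^-{\delta}\ar[dr] & & H^n_{\proet,c}(X,\Q_p(j))\ar[ur]^-{\pi}\ar[dr]^-{\omega} & & H^n_{\dr,c}(X)\\
 & M^{j-1}/\dd M^{j-2}\ar[ur]^-{\gamma}\ar[rr]^-{\dd} & & M^j_{\cl}\ar[ur] &
}
$$
whose two squares give exact sequences
\begin{gather}
0\to H^{n-1}_{\dr,c}(X)\to W\oplus(M^{j-1}/\dd M^{j-2})\to H^n_{\proet,c}(X,\Q_p(j))\xrightarrow{\pi}(D^n)^{\varphi=p^j}\to0,\label{left}\\
0\to W\xrightarrow{\iota}H^n_{\proet,c}(X,\Q_p(j))\to(D^n)^{\varphi=p^j}\oplus M^j_{\cl}\to H^n_{\dr,c}(X)\to0.\label{right}
\end{gather}
In particular, the right square is bicartesian if and only if $D^{n-1}$ has no slope other than $j-1$.
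\end{theorem}

Up to a Tate twist, the right square is the fundamental diagram of \cite[Th.~8.4]{AGN}, which was shown there to be bicartesian for $X$ defined over $K$, under this condition on slopes. The condition is therefore necessary. It can fail in all degrees $d<n\leq2d$ at once (Example~\ref{elliptic}). Theorem~\ref{main2} applies, for instance, to every finite level of the Drinfeld and Lubin--Tate towers in every dimension.

The other candidate for cohomology with compact support considered in \cite{AGN} is $\rg_{\et,c}(X,\Q_p):=(\mathrm{R}\lim_m\rg_{\et,c}(X,\Z/p^m))[1/p]$. For algebraic varieties and $\ell\neq p$, the $\ell$-adic versions of the two definitions agree \cite{Hu}. In Theorem~\ref{almost} we compare the $p$-adic versions for all Zariski opens of proper varieties. Here is the affine case.

\begin{corollary}\label{main3}
Let $X$ be the analytification of a smooth affine variety of pure dimension $d$ over $C$, and let $n=d+j$, $0\leq j\leq d$.
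\begin{enumerate}
\item The map $H^n_{\proet,c}(X,\Q_p(j))\to H^n_{\et,c}(X,\Q_p(j))$ has the same kernel as $\pi$. Its image is thus $(D^n)^{\varphi=p^j}$.
\item The torsion subgroup of $H^{n+1}_{\proet,c}(X,\Z_p)$ is the sum of a finite group and $(\Q_p/\Z_p)^e$, where $e$ is the dimension of the part of slopes $>j$ of $D^n$.
\end{enumerate}
\end{corollary}

The proofs consider all weights at once. Pro-\'etale cohomology is the colimit of the syntomic complexes along multiplication by $t$, and we compute separately how their Hyodo--Kato and de Rham parts change with the weight. For a Stein variety we then compute $H^{d+j}$ in weight $j$, which is $d$ steps below the stable range. In that weight $\B^+_{\dr}$-cohomology can be replaced by de Rham cohomology.

\begin{remark}
\begin{enumerate}
\item In \cite{CGN1}, \cite{CGLN} the comparison is used without truncation for smooth $X$ and $r\geq2d$. That $r\geq d$ suffices is to be expected from the computation of nearby cycles in \cite{CN1}; the main point of Theorem~\ref{main1} is the case $r<d$.
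\item The fundamental diagram for usual cohomology is due to Colmez--Dospinescu--Nizio{\l} \cite{CDN} (see \cite{CN5}, \cite{Bo2} for the general case). The lack of an analog with compact support is noted in \cite[\S1.1.3]{CGLN}. For curves over $K$, the groups in Theorem~\ref{main2} were described in \cite[\S7.2]{AGN}, \cite{Gi} and \cite[\S1.2]{CGN2}.
\item The complex $\rg_{\FF,c}(X,r)$ is modelled on the syntomic Fargues--Fontaine cohomology of Bosco \cite{Bo2}, who observed that the two syntomic theories differ outside the stable range. The square \eqref{square} and Lemma~\ref{three} have counterparts for usual cohomology in \cite{Bo2} and \cite[Cor.~7.9]{CN5}. Our treatment of singularities follows Guo \cite{Guo} and Bosco; see also Shao \cite{Shao}. The shape of our diagram is borrowed from differential cohomology \cite{SS}, and Proposition~\ref{deligne} is akin to the Beilinson fiber square \cite{AMMN}.
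\end{enumerate}
\end{remark}

\subsubsection*{Notation and conventions}
Varieties are rigid analytic, separated, taut, countable at infinity and of finite dimension. We work in derived $\infty$-categories of solid modules, and tensor products are solid. For complexes, $B/A$ is the cone of a given map $A\to B$, and fiber products are derived. Hyodo--Kato cohomology is the completed one, with coefficients in $\Fb$; this does not affect \eqref{syn} (see \cite[\S3.2]{AGN}). The notation $[-]^{N=0,\varphi=p^r}$ refers to derived eigenspaces. We identify $\Q_p(1)$ with $\Q_pt\subset\B^+_{\crr}$.

\section{Cohomologies with compact support}
In this section we state the results that we use, extend them to singular varieties, and bound the slopes of Frobenius.

\subsection{Smooth varieties}
\begin{theorem}[{\cite{CN3}, \cite{CN4}, \cite[\S\S3, 6]{AGN}}]\label{input}
Let $X$ be smooth over $C$ and let $r\geq0$. The following hold naturally in $X$, both for usual and for compactly supported cohomology.
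\begin{enumerate}
\item There are compatible Hyodo--Kato quasi-isomorphisms
$$\rg_{\hk}(X)\otimes_{\Fb}\B^+_{\dr}\simeq\rg_{\dr}(X/\B^+_{\dr}),\qquad\rg_{\hk}(X)\otimes_{\Fb}C\simeq\rg_{\dr}(X).$$
\item There are distinguished triangles, compatible with the maps $F^r\to F^0$,
$$F^{r-1}\rg_{\dr}(X/\B^+_{\dr})(1)\xrightarrow{t}F^r\rg_{\dr}(X/\B^+_{\dr})\to F^r\rg_{\dr}(X),$$
where $F^{-1}=F^0$ is the whole complex.
\item Syntomic cohomology is given by the formula \eqref{syn}.
\item The map $\alpha_r$ is bijective on $H^n$ for $n\leq r$.
\end{enumerate}
\end{theorem}

These constructions commute with multiplication by $t$. Indeed, the quasi-isomorphism in (3) is induced by $\B^+_{\crr}$-linear maps \cite[\S6.1]{AGN}. The maps $\alpha_r$ are obtained by descent from the Fontaine--Messing maps, which are compatible with products \cite[\S3.1]{Ts}, and $\alpha_1$ sends $t\in H^0_{\syn}(\operatorname{Sp}C,\Q_p(1))$ to a basis of $\Q_p(1)$. After multiplying each $\alpha_r$ by a nonzero constant, we thus have $\alpha_{r+1}\circ t=t\circ\alpha_r$, naturally in $X$. By (4), we get
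\begin{equation}\label{colimit}
\colim_r\rg_{\syn,c}(X,\Q_p(r))(-r)\xrightarrow{\sim}\rg_{\proet,c}(X,\Q_p).
\end{equation}

\begin{theorem}[{\cite{CN4}, \cite{CN5}, \cite[\S\S4, 5]{AGN}}]\label{dagger}
\leavevmode
\begin{enumerate}
\item If $Y$ is a smooth dagger affinoid of pure dimension $d$, then $H^i_{\hk}(Y)$ is finite dimensional, has slopes in $[0,i]$, and is zero for $i>d$.
\item Let $Y$ be a smooth dagger affinoid or a smooth Stein variety, of pure dimension $d$. Then $H^b_c(Y,\Omega^a)=0$ for $b\neq d$, and the complex $H^d_c(Y,\Omega^\bullet)$ is dual to $\Omega^{d-\bullet}(Y)$. Moreover, $H^n_{\hk,c}(Y)$ is the dual of $H^{2d-n}_{\hk}(Y)$, with Frobenius multiplied by $p^d$.
\item On smooth dagger varieties, Hyodo--Kato and filtered de Rham cohomologies are sheaves, and their compactly supported versions are cosheaves. A smooth partially proper variety has a canonical dagger structure with the same cohomologies.
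\end{enumerate}
\end{theorem}

\subsection{Singular varieties}\label{singular}
Let $Z\subset X$ be a closed subvariety. Let $\widetilde X\to X$ be, locally on $X$, a finite composite of blow-ups with centers above $Z$, and let $\widetilde Z$ be the preimage of $Z$. We call $(\widetilde Z,\widetilde X,Z,X)$ a \emph{blow-up square}. By \cite{Te1}, a reduced $X$ sits in a blow-up square with $\widetilde X$ smooth of the same dimension and with $Z,\widetilde Z$ of smaller dimension. By \emph{d\'evissage} we mean induction on the dimension using these squares.

We recall three facts about the \'eh-topology \cite{Guo} (see \cite{Bo2} for the solid setting). Every variety is \'eh-locally smooth. An \'eh-sheaf of complexes is insensitive to nilpotents, and satisfies Mayer--Vietoris for blow-up squares and for finite closed coverings. Finally, $\rg(-,\Omega^a)$ satisfies \'eh-descent on smooth varieties. By the first fact, a functor $\Phi$ on smooth varieties, with values in degrees $\geq0$, that satisfies \'eh-descent has a unique extension to an \'eh-sheaf on all varieties. It is given by $\Phi(X)=\lim_{Y\to X}\Phi(Y)$, with $Y$ smooth.

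This applies to $\rg(-,\Omega^a)$, hence to $F^r\rg_{\dr}$. It applies to $\rg_{\dr}(-/\B^+_{\dr})$, which is derived $t$-complete with reduction $\rg_{\dr}$, and then to $F^r\rg_{\dr}(-/\B^+_{\dr})$ by Theorem~\ref{input}(2). The inclusion $\Fb\subset C$ has a continuous linear retraction, so $\rg_{\hk}$ is a retract of $\rg_{\dr}$ and satisfies descent as well.

The Hyodo--Kato morphisms extend by the limit formula, and we define syntomic cohomology of any variety by the formula \eqref{syn}, with or without supports. Pro-\'etale cohomology is an \'eh-sheaf, because \'eh-coverings are v-coverings. Hence it too is given by the limit formula, and the maps $\alpha_r$ extend to all varieties, compatibly with $t$.

\begin{proposition}\label{sing}
Let $X$ be partially proper of dimension $d$. Then \eqref{colimit} and the compactly supported versions of Theorem~\ref{input}{\rm(1)--(3)} hold for $X$. The Hodge filtration of $\rg_{\dr,c}(X)$ has graded pieces $\rg_c(X,\Omega^a)[-a]$, and $F^{d+1}=0$. We have $H^b_c(X,\Omega^a)=0$ for $b\notin[0,d]$.
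\end{proposition}
\begin{proof}
Distinguished triangles extend by the limit formula, and (3) holds by definition. For a proper map $Y\to X$, the preimages of the quasi-compact opens of $X$ are cofinal among the quasi-compact opens of $Y$. Therefore all our compactly supported cohomologies satisfy Mayer--Vietoris for blow-up squares, and so do their tensor products with period rings. By d\'evissage, the remaining claims reduce to the case where $X$ is smooth and equidimensional. There only the last one needs a proof. A countable covering by dagger affinoids $Y_i$ gives the cosheaf spectral sequence
\begin{equation}\label{cosheaf}
E_1^{-m,b}=\bigoplus_{i_0<\dots<i_m}H^b\Phi_c(Y_{i_0}\cap\dots\cap Y_{i_m})\Rightarrow H^{b-m}\Phi_c(X).
\end{equation}
For $\Phi=\rg(-,\Omega^a)$ it is concentrated in the row $b=d$, by Theorem~\ref{dagger}.
\end{proof}

\subsection{Slopes}
We call a solid $(\varphi,N)$-module over $\Fb$ \emph{ind-finite} if it is a countable increasing union of finite dimensional ones. As a solid module it is then a direct sum of copies of $\Fb$. Such sums are projective, and the maps between them are the linear maps of the underlying vector spaces. It follows that the ind-finite modules with slopes in a given interval are stable under kernels, cokernels, extensions and countable sums.

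\begin{lemma}\label{slopes}
Let $X$ be nonempty and partially proper, of dimension $d$. Then $D^n$ is ind-finite, with slopes in $[\max(0,n-d),\min(n,d)]$, and $D^{2d}\neq0$.
\end{lemma}
\begin{proof}
Suppose first that $X$ is smooth and equidimensional. Then $D^{2d}\neq0$ by Poincar\'e duality \cite[Th.~1.2]{AGN}. Take $\Phi=\rg_{\hk}$ in \eqref{cosheaf}. By Theorem~\ref{dagger}, the term $E_1^{-m,b}$ vanishes unless $d\leq b\leq2d$, and it is ind-finite with slopes in $[b-d,d]$. Only terms with $b\geq n$ contribute to $D^n$. So $D^n$ is ind-finite with slopes in $[\max(0,n-d),d]$.

Let $u/v>n$, with $u,v$ positive integers, and put $\psi=\varphi^v-p^u$. This operator is bijective on a finite isocrystal of slopes $\leq n$. Hence it is an automorphism of $\tau_{\leq n}\rg_{\hk}(Y)$ for a smooth dagger affinoid $Y$. By descent the same is true for every smooth partially proper $Y$, in particular for $X$ and for the $X\setminus U$. The exact sequence
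$$H^{n-1}_{\hk}(X)\to\colim_UH^{n-1}_{\hk}(X\setminus U)\to D^n\to H^n_{\hk}(X)$$
shows that $\psi$ is injective on $D^n$. By the Dieudonn\'e--Manin theorem, $u/v$ is not a slope of $D^n$.

The general case follows by d\'evissage from the exact sequences
$$D^{n-1}(\widetilde Z)\to D^n(X)\to D^n(\widetilde X)\oplus D^n(Z)\to D^n(\widetilde Z),$$
since $\dim\widetilde Z\leq d-1$.
\end{proof}

\subsection{Vector bundles on the Fargues--Fontaine curve}
For an ind-finite $D$ and $r\in\Z$, put
$$D_e=(D\otimes_{\Fb}\B_{\st})^{N=0,\varphi=1},\qquad D_{\dr}=D\otimes_{\Fb}\B_{\dr},\qquad\Xi_r=D\otimes_{\Fb}t^{-r}\B^+_{\dr}.$$
Both $D_e$ and $\Xi_r$ are submodules of $D_{\dr}$. A \emph{lattice} is a solid $\B^+_{\dr}$-module $\Lambda$ with $\Xi_{-m}\subset\Lambda\subset\Xi_m$ for some $m$. We set
$$\V(\Lambda)=D_e\cap\Lambda,\qquad\W(\Lambda)=D_{\dr}/(D_e+\Lambda).$$
Thus $\W_r(D)=\W(\Xi_r)(r)$. Similarly, we put $\V_r(D)=\V(\Xi_r)(r)$.

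\begin{lemma}\label{FF}
\leavevmode
\begin{enumerate}
\item We have $[D\otimes_{\Fb}\B^+_{\st}]^{N=0,\varphi=p^r}\simeq\V_r(D)$, placed in degree $0$.
\item We have $\W_r(D)=0$ if and only if all slopes of $D$ are $\leq r$. If all slopes are $\geq r$, then $\V_r(D)=D^{\varphi=p^r}$; this is zero if they are all $>r$.
\item Let $\dim D<\infty$. If $\V(\Lambda)$ and $\W(\Lambda)$ have finite dimension over $\Q_p$, then $\W(\Lambda)=0$ and $\dim_{\Q_p}\V(\Lambda)=\dim_{\Fb}D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let first $\dim D<\infty$. A solid submodule of a $\B^+_{\dr}$-module of finite length is an ordinary submodule, as one sees by evaluating sections at points. So $\Lambda$ is a lattice in the usual sense, and $\V(\Lambda),\W(\Lambda)$ are the $H^0$ and $H^1$ of the vector bundle defined by $(D_e,\Lambda)$ \cite{FF}. This bundle is a sum of $\mathcal O(\mu)$'s. For $\mu>0$, $H^0(\mathcal O(\mu))$ is infinite dimensional and $H^1$ is zero. For $\mu<0$ it is the other way around, and $\rg(\mathcal O)=\Q_p$. This proves (3).

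Write $\B^+_{\st}=\B^+_{\crr}[u]$ with $Nu=-1$. The operator $N$ is surjective on $D\otimes\B^+_{\st}$, and $\exp(uN_D)$ identifies $D\otimes\B^+_{\crr}$ with its kernel. Since $\exp(uN_D)$ preserves $\Xi_r$, the bundle defined by $(D_e,\Xi_r)$ depends functorially on the isocrystal $D$ alone. Its slopes are the $r-\lambda$, for $\lambda$ a slope of $D$, and its $H^0$ is $(D\otimes\B^+_{\crr})^{\varphi=p^r}$ \cite{FF}. The map $p^r-\varphi$ is surjective on $D\otimes\B^+_{\crr}$ (\cite[Rem.~2.30]{CN1}, \cite[\S6.2.2]{AGN}). Exact sequences of Banach spaces are exact as solid modules, so we obtain (1). Claim (2) follows from the slopes of the bundle. For its second part, note that $N$ lowers slopes and hence kills $D^{\varphi=p^r}$.

For ind-finite $D$ we pass to the colimit. Isocrystals over $\Fb$ are semisimple, so $\W_r$ sends inclusions of finite dimensional modules to injections. Hence the criterion in (2) persists.
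\end{proof}

\section{The period morphism}
In this section we prove parts (1)--(3) of Theorem~\ref{main1}. Throughout, $X$ is nonempty and partially proper of dimension $d$ over $C$, and we abbreviate $\Theta:=\rg_{\dr,c}(X)$.

\subsection{A cartesian square}
For $r\geq-1$, set
\begin{gather*}
E_r=[\rg_{\hk,c}(X)\otimes_{\Fb}\B^+_{\st}]^{N=0,\varphi=p^r}(-r),\\
\Delta_r=\rg_{\dr,c}(X/\B^+_{\dr})(-r),\qquad L_r=F^r\rg_{\dr,c}(X/\B^+_{\dr})(-r).
\end{gather*}
Multiplication by $t$ makes these into inductive systems. Let $E,\Delta,L$ be their colimits. By \eqref{syn} and \eqref{colimit}, for $r\geq0$,
\begin{equation}\label{square}
\begin{aligned}
S_r&:=\rg_{\syn,c}(X,\Q_p(r))(-r)\simeq E_r\times_{\Delta_r}L_r,\\
P&:=\rg_{\proet,c}(X,\Q_p)\simeq E\times_\Delta L,
\end{aligned}
\end{equation}
and $\alpha_r(-r)$ is the canonical map $S_r\to P$. Theorem~\ref{input}(2) gives compatible identifications
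\begin{equation}\label{graded}
\Delta_s/\Delta_{s-1}\simeq\Theta(-s),\qquad L_s/L_{s-1}\simeq F^s\Theta(-s),\qquad s\geq0.
\end{equation}
We have $L_r=\Delta_r$ for $r\leq0$, and $L_r=L$ for $r\geq d$. From \eqref{graded} we get distinguished triangles
\begin{equation}\label{quot}
\Delta_{s-1}/L_{s-1}\to\Delta_s/L_s\to(\Theta/F^s)(-s).
\end{equation}
The complex $\Theta/F^s$ lies in degrees $\leq d+s-1$, by Proposition~\ref{sing}. By induction,
\begin{equation}\label{bound}
H^n(\Delta_r/L_r)=0\quad\text{for }n\geq d+r.
\end{equation}

Let $\Xi^n_r$ be the lattice $\Xi_r$ of $D^n$. Each $D^n$ is a direct sum of copies of $\Fb$, so the Hyodo--Kato isomorphism and Lemma~\ref{FF}(1) give
\begin{equation}\label{groups}
H^n(\Delta_r)=\Xi^n_r,\quad H^n(\Delta)=D^n_{\dr},\quad H^n(E_r)=\V(\Xi^n_r),\quad H^n(E)=D^n_e.
\end{equation}
The maps between these groups are the inclusions. Let $T^n_r$ and $\Lambda^n_r$ be the kernel and the image of $H^n(L_r)\to\Xi^n_r$. Let $T^n$ and $\Lambda^n$ be those of $H^n(L)\to D^n_{\dr}$. We have $\Xi^n_0\subset\Lambda^n_r\subset\Lambda^n\subset\Xi^n_d$ for $r\geq0$, so the images are lattices.

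\begin{lemma}\label{three}
The groups $H^n(S_r)$ and $H^n(P)$ have compatible filtrations with three steps. Their graded pieces, starting from the subobject, are respectively
\begin{align*}
&\Xi^{n-1}_r/(\V(\Xi^{n-1}_r)+\Lambda^{n-1}_r),&&T^n_r,&&\V(\Lambda^n_r);\\
&\W(\Lambda^{n-1}),&&T^n,&&\V(\Lambda^n).
\end{align*}
The last piece is the image in $H^n(E)=D^n_e$.
\end{lemma}
\begin{proof}
The Mayer--Vietoris sequence of \eqref{square} gives
$$0\to\W(\Lambda^{n-1})\to H^n(P)\to D^n_e\times_{D^n_{\dr}}H^n(L)\to0.$$
The projection of the third term to $D^n_e$ has kernel $T^n$ and image $D^n_e\cap\Lambda^n$. The argument for $S_r$ is the same.
\end{proof}

\subsection{The defect}
We introduce two intermediate complexes,
$$A_r:=E\times_\Delta\Delta_r,\qquad S'_r:=E\times_\Delta L_r=A_r\times_{\Delta_r}L_r,$$
and we define $\rg_{\FF,c}(X,r):=S'_r(r)$. The map $S_r\to P$ factors through $S'_r$. By \eqref{groups}, the Mayer--Vietoris sequence of $A_r$ gives
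\begin{equation}\label{A}
0\to\W(\Xi^{n-1}_r)\to H^n(A_r)\to\V(\Xi^n_r)\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}, parts {\rm(1)--(3)}]
We begin with (2). The cone of $S'_r\to P$ is $L/L_r$. By \eqref{graded}, it is filtered with graded pieces $F^s\Theta(-s)$, $r<s\leq d$.

The cone of $S_r\to S'_r$ is $A_r/E_r$. By \eqref{groups}, the map $H^n(E_r)\to H^n(A_r)$ splits \eqref{A}. Hence the subobject $\W(\Xi^{n-1}_r)$ of $H^n(A_r)$ maps isomorphically onto $H^n(A_r/E_r)$. This subobject is the image of the boundary map $H^{n-1}(\Delta)\to H^n(A_r)$, which factors through $H^n(S'_r)$. So $H^n(S'_r)\to H^n(A_r/E_r)$ is surjective for every $n$, and the long exact sequence breaks into
$$0\to H^n(S_r)\to H^n(S'_r)\to\W(\Xi^{n-1}_r)\to0.$$
Twisting by $\Q_p(r)$ gives (2).

We turn to (1). We have $S_r=[E_r\to\Delta_r/L_r]$. If $n>r+d$, all slopes of $D^n$ are $>r$, so $H^n(E_r)=0$. With \eqref{bound}, this gives $H^n(S_r)=0$. If $r\geq d$, then $L/L_r=0$, and all the $\W_r(D^{n-1})$ vanish by Lemmas \ref{slopes} and \ref{FF}. So $\alpha_r$ is a quasi-isomorphism by (2). In particular $H^{2d}(P)=H^{2d}(S_d)$. By \eqref{bound}, this group surjects onto $H^{2d}(E_d)$, which is nonzero because $D^{2d}$ is nonzero of slope $d$. For $r<d$ we have seen that $H^{2d}(S_r)=0$, so $\alpha_r$ is not a quasi-isomorphism.

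Under the hypothesis of (3), the complexes $F^s\Theta$ with $s>r$ lie in degrees $\geq r+q+1$. So does $L/L_r$. Hence $H^n(S'_r)=H^n(P)$ for $n\leq r+q$, and \eqref{range} follows from (2). By Lemma~\ref{slopes}, $\W_r(D^{n-1})=0$ for $n\leq r+1$. One can always take $q=0$. If $X$ is smooth with no proper component, a differential form vanishing outside a quasi-compact open is zero by the identity principle, and one can take $q=1$.
\end{proof}

\subsection{Varieties defined over $K$}
For these, the kernel and the cokernel of $\alpha_r$ can be read from the filtered $(\varphi,N)$-modules $D^n$ and from the groups
$$J^{n,s}:=\Ker\big(H^n(F^s\Theta)\to H^n(\Theta)\big).$$
The latter measure the failure of the Hodge--de Rham spectral sequence to degenerate.

\begin{theorem}\label{overK}
Let $X=X_{0,C}$, with $X_0$ smooth and partially proper over $K$. Then
$$\Lambda^n=\sum_{s\geq0}F^sH^n_{\dr,c}(X_0)\otimes_Kt^{-s}\B^+_{\dr}.$$
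For all $n$ and all $r\geq0$, we have
$$\Ker H^n(\alpha_r)(-r)\simeq\frac{\V(\Lambda^{n-1}+\Xi^{n-1}_r)}{\V(\Lambda^{n-1})+\V(\Xi^{n-1}_r)},$$
and $\Coker H^n(\alpha_r)(-r)$ has a finite filtration with graded pieces
$$\W(\Lambda^{n-1}+\Xi^{n-1}_r),\qquad J^{n,s}(-s)\quad(r<s\leq d),\qquad\V(\Lambda^n)/\V(\Lambda^n\cap\Xi^n_r).$$
\end{theorem}
\begin{proof}
Put $\Theta_0=\rg_{\dr,c}(X_0)$. The product formula \cite[\S3.1]{AGN} identifies $\rg_{\dr,c}(X/\B^+_{\dr})$ with the filtered tensor product $\Theta_0\otimes_K\B^+_{\dr}$. It yields maps
$$F^s\Theta_0\otimes_Kt^{-s}\B^+_{\dr}\to L_s\to F^s\Theta(-s)\simeq F^s\Theta_0\otimes_KC(-s),$$
whose composite is reduction modulo $t$. Fr\'echet spaces are flat over $K$ \cite[App.~A]{Bo1}. Hence the composite is surjective on cohomology, and we get exact sequences
$$0\to H^n(L_{s-1})\to H^n(L_s)\to H^n(F^s\Theta)(-s)\to0.$$
Moreover, $\Lambda^n_s=\Lambda^n_{s-1}+F^sH^n(\Theta_0)\otimes_Kt^{-s}\B^+_{\dr}$, which proves the formula for $\Lambda^n$.

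Let $J_0$ be the kernel of $H^n(F^s\Theta_0)\to H^n(\Theta_0)$. Then $J_0\otimes_Kt^{-s}\B^+_{\dr}$ maps to $T^n_s$, and it surjects onto $J_0\otimes_KC(-s)=J^{n,s}(-s)$. So $T^n_s\to J^{n,s}(-s)$ is surjective. Now map the exact sequence above to $0\to\Xi^n_{s-1}\to\Xi^n_s\to H^n(\Theta)(-s)\to0$. The snake lemma gives
$$0\to T^n_{s-1}\to T^n_s\to J^{n,s}(-s)\to0,\qquad\Lambda^n_{s-1}=\Lambda^n_s\cap\Xi^n_{s-1}.$$
In particular, $\Lambda^n_r=\Lambda^n\cap\Xi^n_r$.

Thus $H^n(S_r)\to H^n(P)$ is injective on the last two graded pieces of Lemma~\ref{three}, with the asserted cokernels. On the first piece, dropping the index $n-1$, it is the map
$$\Xi_r/(\Xi_r\cap D_e+\Xi_r\cap\Lambda)\to D_{\dr}/(D_e+\Lambda).$$
Its cokernel is $\W(\Lambda+\Xi_r)$. Its kernel is $(\Xi_r\cap(D_e+\Lambda))/(\Xi_r\cap D_e+\Xi_r\cap\Lambda)$. This is the middle homology of the complex
$$(\Xi_r\cap D_e)\oplus(\Xi_r\cap\Lambda)\oplus(D_e\cap\Lambda)\to\Xi_r\oplus D_e\oplus\Lambda\to D_{\dr},$$
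so it is symmetric in the three subobjects. Exchanging $\Xi_r$ and $D_e$ gives the stated formula.
\end{proof}

\begin{example}
The kernel can be nonzero. Let $X_0$ be a K3 surface with good supersingular reduction. Then $\V_1(D^2)\simeq\Q_p^{22}$. By \eqref{syn}, $H^3_{\syn}(X,\Q_p(1))$ contains the cokernel of a map $\Q_p^{22}\to H^2(X,\mathcal O)\simeq C$, whereas $H^3_{\proet}(X,\Q_p)=0$.
\end{example}

\section{Stein varieties}
In this section we prove Theorem~\ref{main2} and finish the proof of Theorem~\ref{main1}. Let $X$ be smooth and Stein of pure dimension $d$ over $C$. It need not be defined over a finite extension of $K$.

\subsection{Fundamental diagram}
By Theorem~\ref{dagger}(2), $F^s\Theta$ is represented by $M^{\geq s}[-d]$. In particular $D^n=0$ for $n<d$. By \eqref{graded} and \eqref{groups}, the complexes $E,\Delta,L$ lie in degrees $\geq d$, and hence so does $P$. By Theorem~\ref{main1}(1), $P\simeq S_d$ lies in degrees $\leq2d$.

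Fix $0\leq j\leq d$ and put $n=d+j$. We have
\begin{equation}\label{hodge}
H^{n-1}(F^j\Theta)=0,\qquad H^n(F^j\Theta)=M^j_{\cl},\qquad H^{n-1}(\Theta/F^j)=M^{j-1}/\dd M^{j-2}.
\end{equation}
Using the map $A_j\to\Delta_j\to\Theta(-j)$, define
$$G_j:=A_j\times_{\Theta(-j)}F^j\Theta(-j).$$
Since $A_j$ depends only on $\rg_{\hk,c}(X)$, the next result computes pro-\'etale cohomology from the Hyodo--Kato complex and the de Rham complex over $C$.

\begin{proposition}\label{deligne}
The natural maps $P\leftarrow S'_j\to G_j$ are bijective on $H^n$.
\end{proposition}
\begin{proof}
The cone of $S'_j\to P$ is filtered by twists of the $F^s\Theta$ with $s>j$. So it lies in degrees $\geq n+1$.

Next, $S'_j=[A_j\to\Delta_j/L_j]$ and $G_j=[A_j\to(\Theta/F^j)(-j)]$. By \eqref{quot}, the cone of $S'_j\to G_j$ is $\Delta_{j-1}/L_{j-1}$. By \eqref{bound}, it lies in degrees $\leq n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
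Put $H=H^n_{\proet,c}(X,\Q_p(j))=H^n(G_j)(j)$. By \eqref{graded}, the fiber of $A_j\to\Theta(-j)$ is $A_{j-1}$. We get a map of distinguished triangles
\begin{equation}\label{triangles}
\vcenter{\xymatrix@R=5mm{
A_{j-1}\ar[r]\ar@{=}[d] & G_j\ar[r]\ar[d] & F^j\Theta(-j)\ar[d]\\
A_{j-1}\ar[r] & A_j\ar[r] & \Theta(-j).
}}
\end{equation}
All slopes of $D^n$ are $\geq j$. By Lemma~\ref{FF}(2), $\V_{j-1}(D^n)=0$ and $\V_j(D^n)=(D^n)^{\varphi=p^j}$. Hence \eqref{A} gives
$$H^n(A_{j-1})(j)=\W_{j-1}(D^{n-1})(1)=W,$$
together with a surjection $H^n(A_j)(j)\to(D^n)^{\varphi=p^j}$. Let $\pi$ be the composite of this surjection with $H\to H^n(A_j)(j)$.

\smallskip
(i) \emph{The right square.} The top row of \eqref{triangles} and \eqref{hodge} give an exact sequence
$$0\to W\xrightarrow{\iota}H\xrightarrow{\omega}M^j_{\cl}\to H^{n+1}(A_{j-1})(j),$$
which defines $\iota$ and $\omega$. By \eqref{triangles}, the last map factors through $H^n(\Theta)$. So the image of $\omega$ is the preimage in $M^j_{\cl}$ of the image of $H^n(A_j)(j)\to H^n(\Theta)$. This last map factors through $H^n(\Delta_j)(j)=D^n\otimes\B^+_{\dr}$, so it is the composite
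$$H^n(A_j)(j)\twoheadrightarrow(D^n)^{\varphi=p^j}\hookrightarrow D^n\otimes_{\Fb}C\simeq H^n(\Theta).$$
Therefore the right square commutes, and $(\pi,\omega)$ identifies $H/W$ with the fiber product of $(D^n)^{\varphi=p^j}$ and $M^j_{\cl}$ over $H^n(\Theta)$. As $M^j_{\cl}\to H^n(\Theta)$ is surjective, this proves \eqref{right}. It also shows that
\begin{equation}\label{kerpi}
\Ker\pi=\omega^{-1}(\dd M^{j-1}).
\end{equation}

\smallskip
(ii) \emph{The left square.} Let $\delta:H^{n-1}(\Theta)\to W$ be the boundary map of the bottom row of \eqref{triangles}. Let $\gamma:H^{n-1}(\Theta/F^j)\to H$ be the boundary map of the triangle
$$G_j\to A_j\to(\Theta/F^j)(-j).$$
The bottom row of \eqref{triangles} maps to this triangle, so $\gamma$ restricts to $\iota\delta$ on $H^{n-1}(\Theta)$. This triangle maps in turn to the twist of $F^j\Theta\to\Theta\to\Theta/F^j$, so $\omega\gamma=\pm\dd$. We change the signs of $\gamma$ and $\delta$, if needed, so that $\omega\gamma=\dd$. By \eqref{kerpi}, we obtain a map of exact sequences
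$$
\xymatrix@R=5mm{
0\ar[r] & H^{n-1}(\Theta)\ar[r]\ar[d]^{\delta} & M^{j-1}/\dd M^{j-2}\ar[r]^-{\dd}\ar[d]^{\gamma} & \dd M^{j-1}\ar[r]\ar@{=}[d] & 0\\
0\ar[r] & W\ar[r]^-{\iota} & \Ker\pi\ar[r]^-{\omega} & \dd M^{j-1}\ar[r] & 0.
}
$$
Its left square is bicartesian. Since $\pi$ is surjective by (i), this proves \eqref{left}.

Finally, all slopes of $D^{n-1}$ are $\geq j-1$. By Lemma~\ref{FF}(2), $W=0$ if and only if they are all equal to $j-1$.
\end{proof}

\begin{remark}\label{maps}
Through $H^n(P)=H^n(S'_j)$, the map $\pi(-j)$ is the projection $H^n(P)\to H^n(E)$. The map $\omega(-j)$ is the projection to $H^n(L)=H^n(L_j)$ followed by \eqref{graded}. For $X$ defined over $K$, these are the maps of \cite[Th.~8.4]{AGN}. The Hyodo--Kato term used there is $(D^n\otimes t^d\B^+_{\st})^{N=0,\varphi=p^n}=(D^n)^{\varphi=p^j}(d)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main1}{\rm(4)}]
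We can take $q=d$ by Theorem~\ref{dagger}(2). So \eqref{range} holds for $n\leq r+d$, and Lemma~\ref{FF}(2) gives the claim in these degrees. For $n>r+d$, syntomic cohomology vanishes. It remains to see that $H^{d+j}(P)\neq0$ for $1\leq j\leq d$. The image of $\omega$ contains $\dd M^{j-1}$, and $\dd:M^{j-1}\to M^j$ is dual to $\dd:\Omega^{d-j}(X)\to\Omega^{d-j+1}(X)$. The latter map is nonzero, because global functions on $X$ provide local coordinates at any classical point.
\end{proof}

\subsection{An example}
\begin{example}\label{elliptic}
Let $Y$ be an elliptic curve over $K$ with good ordinary reduction, and let $X$ be the analytification of $(Y_C\setminus\{0\})^d$. By \cite{Ki} and the algebraic K\"unneth formula, restriction identifies $H^i_{\dr}(X)$ with the sum of those K\"unneth components of $H^i_{\dr}(Y^d_C)$ that do not involve $H^2(Y_C)$. The same then holds for Hyodo--Kato cohomology. Since $H^1_{\hk}(Y_C)$ has slopes $0$ and $1$, duality shows that $D^{2d-i}$ has the slope $d-i+m$ with multiplicity $\binom di\binom im$, for $0\leq m\leq i$.

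Let $d<n\leq2d$ and $i=2d-n+1$, so that $j-1=d-i$. We have $H^1(\mathcal O(-m))\simeq\B^+_{\dr}/(t^m\B^+_{\dr}+\Q_p)$ for $m\geq1$. Forgetting the Galois action, we get
$$W\simeq\bigoplus_{m=1}^{i}\big(\B^+_{\dr}/(t^m\B^+_{\dr}+\Q_p)\big)^{\oplus\binom di\binom im}\neq0.$$
So the right square of Theorem~\ref{main2} is not cartesian in any of these degrees. Moreover, $d$ is a slope of $D^{n-1}$. Hence, for every $r<d$, the map $\alpha_r$ is not surjective in any of these degrees.
\end{example}

\section{Almost proper varieties}
In this section we compare the two definitions of cohomology with compact support. Let $X=\overline X\setminus Z$, where $\overline X$ is proper over $C$ and $Z$ is a closed subvariety. Both may be singular. For a functor $\Phi$, put $\Phi(\overline X,Z)=[\Phi(\overline X)\to\Phi(Z)]$.

Every functor $\Phi$ that we have considered satisfies Mayer--Vietoris for finite admissible coverings. By excision \cite[\S2.1]{AGN}, we get a map, natural in $\Phi$,
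\begin{equation}\label{pair}
\Phi_c(X)\simeq[\Phi(\overline X)\to\colim_V\Phi(V)]\to\Phi(\overline X,Z).
\end{equation}
Here $V$ runs through the quasi-compact open neighborhoods of $Z$; this system is cofinal with that of the $\overline X\setminus U$.

The next lemma is a form of the open-closed exact sequence of \cite{Shao}. We include a proof in the generality that we need.

\begin{lemma}\label{tube}
Let $Y$ be a quasi-compact variety and $Z\subset Y$ a closed subvariety. Then $\colim_V\rg_{\dr}(V)\to\rg_{\dr}(Z)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
If $Y$ is affinoid and $Z$ is defined by $f_1,\dots,f_m$, the tubes $\{|f_i|\leq\varepsilon\}$ are cofinal among the $V$. It follows that both sides satisfy Mayer--Vietoris for finite quasi-compact open coverings of $Y$, for blow-up squares over $Y$, and for decompositions $Z=Z_1\cup Z_2$. By d\'evissage and embedded resolution \cite{Te2}, we may assume that $Y$ is smooth and that $Z$ is a finite union of subvarieties all of whose intersections are smooth. By induction on their number, we may assume that $Z$ is smooth. Locally, the small tubes are then products of $Z$ with polydiscs \cite[Th.~1.18]{Ki}. Integration in the coordinates of the polydisc is continuous after shrinking the radius, and it provides the required homotopy.
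\end{proof}

\begin{theorem}\label{almost}
Let $X=\overline X\setminus Z$ as above, and let $n\geq0$. Then $D^n$ is finite dimensional, and the following hold.
\begin{enumerate}
\item The map $H^n_{\proet,c}(X,\Q_p)\to H^n_{\et,c}(X,\Q_p)$ has the same kernel as the projection to $D^n_e$. Its image is thus $\V(\Lambda^n)$, and its kernel is an extension of $T^n$ by $\W(\Lambda^{n-1})$.
\item The torsion subgroup of $H^{n+1}_{\proet,c}(X,\Z_p)$ is the sum of a finite group and $(\Q_p/\Z_p)^e$, where $e=\dim_{\Fb}D^n-\dim_{\Q_p}\V(\Lambda^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $P^\circ=\rg_{\proet,c}(X,\Z_p)$ and $\overline P{}^\circ=\rg_{\proet}(\overline X,Z;\Z_p)$. By \cite[\S2.2]{AGN}, we have $P^\circ[1/p]=P$, and $P^\circ/p^m$ is Huber's compactly supported cohomology of $\Z/p^m$. The latter is the cohomology of the extension by zero to $\overline X$. So $P^\circ\to\overline P{}^\circ$ is a quasi-isomorphism modulo $p^m$. It identifies $\overline P{}^\circ$ with the $p$-adic completion of $P^\circ$, and $\overline P:=\overline P{}^\circ[1/p]$ with $\rg_{\et,c}(X,\Q_p)$. The $\Z_p$-modules $H^n(\overline P{}^\circ)$ are finitely generated, by \cite[Th.~1.1]{Sch} and d\'evissage.

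Applying \eqref{square} to $\overline X$ and $Z$ and taking fibers, we get $\overline P\simeq\overline E\times_{\overline\Delta}\overline L$. The maps \eqref{pair} send the square for $P$ to this one. By Lemma~\ref{tube}, \eqref{pair} is a quasi-isomorphism for de Rham cohomology. By the Hyodo--Kato isomorphism, it is one for Hyodo--Kato cohomology too. Hence $E\simeq\overline E$ and $\Delta\simeq\overline\Delta$. Also $\dim D^n<\infty$, since proper varieties have finite dimensional de Rham cohomology by d\'evissage.

As in Lemma~\ref{three}, $H^n(\overline P)$ is filtered with graded pieces $\W(\overline\Lambda{}^{n-1})$, $\overline T{}^n$ and $\V(\overline\Lambda{}^n)$, where $\overline\Lambda{}^n$ is a lattice in $D^n_{\dr}$. All these pieces have finite dimension over $\Q_p$, for every $n$. Since $\overline T{}^n$ is a $\B^+_{\dr}$-module, it is zero. By Lemma~\ref{FF}(3), $\W(\overline\Lambda{}^{n-1})=0$ and $\dim\V(\overline\Lambda{}^n)=\dim D^n$. So $H^n(\overline P)$ injects into $D^n_e$ and has dimension $\dim D^n$. Claim (1) now follows from Lemma~\ref{three}.

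The torsion subgroup of $H^{n+1}(P^\circ)$ is the cokernel of $H^n(P)\to H^n(P/P^\circ)$, and $P/P^\circ\simeq\overline P/\overline P{}^\circ$. The image of $H^n(\overline P)$ in $H^n(\overline P/\overline P{}^\circ)$ has finite index, and it is the quotient of $H^n(\overline P)$ by a $\Z_p$-lattice. By (1), the image of $H^n(P)$ in $H^n(\overline P)$ is a subspace of codimension $e$. So the cokernel is an extension of a finite group by $(\Q_p/\Z_p)^e$. This extension splits, because $(\Q_p/\Z_p)^e$ is divisible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
The variety $X$ is Stein, and it is Zariski open in a projective variety. By Remark~\ref{maps}, the projection to $D^n_e$ is $\pi$, up to a twist. Its image $(D^n)^{\varphi=p^j}$ has the same dimension as the part of slope $j$ of $D^n$, and the other slopes are $>j$. It remains to apply Theorem~\ref{almost}.
\end{proof}

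\end{document}
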